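\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=\textup{(\arabic*)}}

\newtheorem{mainThm}{Theorem}
\newtheorem{Thm}[subsubsection]{Theorem}
\newtheorem{Lem}[subsubsection]{Lemma}
\newtheorem{Prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[subsubsection]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\USp}{USp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\simi}{sim}
\newcommand{\disc}{\mathrm{disc}}

\begin{document}

\title[Jacquet--Langlands for paramodular forms]{A short proof of the Jacquet--Langlands correspondence for paramodular forms}
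\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of van Hoften's Jacquet--Langlands correspondence between $\GSp_4$ and a definite inner form, which contains a conjecture of Ibukiyama. The proof covers all cohomological weights, multiplicity one, and the Saito--Kurokawa and Yoshida lifts. We evaluate the stable trace formula on test functions whose components at $p$ are killed by every elliptic character. The local comparison at $p$ then reduces to $\GL_2$, and the endoscopic signs are forced by the fact that multiplicities are non-negative.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to reprove the main theorem of \cite{vH}, both in its short form (Theorem \ref{main}) and in its detailed form (Theorem \ref{precise}). Both will be read off from one identity between multiplicities (Proposition \ref{identity}).

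\subsection{Ibukiyama's conjecture}
Fix a prime $p$ and let $D/\Q$ be the definite quaternion algebra of discriminant $p$. Eichler found the newforms of level $p$ among the modular forms for $D^\times$ by comparing traces: apart from constant functions, the trace of a Hecke operator on the quaternionic side is its trace in level $p$ minus twice its trace in level one.

Following a question of Ihara, Ibukiyama \cite{Ibu} conjectured an analogue for $G^*=\GSp_4$ and its inner form $G=GU_2(D)$. Here $\Gamma_0(p)$ is replaced by the paramodular group $K(p)$, and the units of a maximal order by a maximal compact subgroup $K_2(p)\subset G(\Q_p)$. His conjecture, in the form given in \cite{vH}, is the case $N=p$ of part (2) below. The notation is recalled in Sections \ref{sec:aut} and \ref{sec:alg}.

\begin{mainThm}[{\cite[Theorem 2]{vH}}]\label{main}\leavevmode
\begin{enumerate}
\item Suppose that $\pi$ is a cohomological cuspidal automorphic representation of $\GSp_4$ which is not endoscopic, that $\pi_\infty$ is a discrete series representation, and that $\pi_p$ is ramified and $K(p)$-spherical. Then $G$ has a cuspidal automorphic representation $\sigma$, of multiplicity one, for which $\sigma_q\cong\pi_q$ at all primes $q\ne p$, the component $\sigma_p$ is $K_2(p)$-spherical, and $\sigma_\infty$ has the infinitesimal character of $\pi_\infty$.
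\item For $k\ge0$, $j\ge3$ and every squarefree multiple $N$ of $p$, there is an injection
\[
S_{k,j}[K(N)]^{p\text{-}\mathrm{new}}\hookrightarrow \mathcal{A}^G_{k,j}[K_2(N)]
\]
that commutes with the Hecke operators away from $p$.
\end{enumerate}
\end{mainThm}

Our proof follows Eichler. Write $e_U$ for the idempotent of a compact open subgroup $U$, and put
\[
e=e_{K_2(p)}\ \text{ on }G(\Q_p),\qquad \phi=e_{K(p)}-2e_{\GSp_4(\Z_p)}\ \text{ on }G^*(\Q_p).
\]
Two observations make the comparison short. The first is that a tempered irreducible representation on which $e$ or $\phi$ has nonzero trace is fully induced from a proper parabolic subgroup. The transfers of $e$ and $\phi$ can therefore be computed on Levi subgroups, where only $\GL_2$ and $D^\times$ appear. This gives the multiplicities for $G$ up to two constants of absolute value one. The second observation is that all but one value of each constant would give some Saito--Kurokawa representation a multiplicity on $G$ that is not a non-negative integer.

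\begin{Rem}
Two proofs are known. Van Hoften \cite{vH} works with the Siegel threefold of paramodular level. In addition to Arthur's classification he uses integral models and their supersingular loci, the Picard--Lefschetz formula, vanishing theorems, and Galois representations with local-global compatibility and weight-monodromy.

The closest work to ours is that of R\"osner and Weissauer \cite{RW}, extended to further levels in \cite{DPRT}. They use the cohomological trace formula and treat much more general local components. Their local input is the set of character identities of Chan and Gan \cite{CG}, which rest on the local Langlands correspondence for the inner form \cite{GTan}. For Saito--Kurokawa forms they use Gan's construction by theta lifting \cite{Gan}.

We need no geometry and no Galois representations. For the inner form we need no $L$-packets, explicit character identities at $p$, or theta lifts: the only fact specific to the representations of $G(\Q_p)$ is the elementary Lemma \ref{spherical}. The comparison of stable trace formulas for $G$ and $G^*$ goes back to Sorensen \cite{Sor1,Sor2}, and $\phi$ is suggested by the dimension formula in \cite{Ibu}. What we add is the two observations above.
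\end{Rem}

\begin{Rem}
We quote three deep results: the classification for the split group $\GSp_4$ (Theorem \ref{class}), and two theorems of Arthur that hold for all reductive groups (Theorems \ref{local} and \ref{stf}). The first is also used in \cite{vH}. Its proof in \cite{GT} relies on the stabilisation of the trace formula and on character identities for the split group, and the caveats in the introduction of \cite{GT} apply here as they do in \cite{vH}. We do not treat the weight-monodromy and level lowering theorems of \cite{vH}.
\end{Rem}

\subsection{Overview of the paper}
Sections \ref{sec:aut} and \ref{sec:alg} collect what we need about $G^*$ and $G$. In Section \ref{sec:transfer} we compute the transfers of our test functions. Section \ref{sec:identity} proves the identity between multiplicities, and Section \ref{sec:proofs} derives the theorems from it.

\section{Automorphic forms}\label{sec:aut}

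This section recalls known results about $G^*=\GSp_4$. After twisting by a power of $|\simi|$, we assume throughout that representations of real and adelic groups are trivial on the central subgroup $\R_{>0}$. Hecke operators on both groups are normalised accordingly. We write $m(\pi)$ for the multiplicity of $\pi$ in the discrete spectrum, and $\pi^p$ for the product of the $\pi_q$ over the primes $q\neq p$.

\subsection{Siegel modular forms}
Fix integers $a\ge b\ge0$ and put
\[
k=a-b,\qquad j=b+3,\qquad r=a+b+4=k+2j-2,\qquad s=a-b+2=k+2.
\]
Let $V$ be the irreducible representation of the compact group $\USp(4)$ of highest weight $(a,b)$. Two discrete series representations of $G^*(\R)$ have the infinitesimal character of $V$: the holomorphic one $\pi^H$ and the generic one $\pi^W$. A discrete automorphic representation with one of these components is cuspidal \cite{Wallach}.

For a prime $q$, let $K(q)\subset G^*(\Q_q)$ be the paramodular group of level $q$. For squarefree $N$, let $K(N)=\prod_{q\mid N}K(q)\prod_{q\nmid N}G^*(\Z_q)$. The space of cusp forms of weight $\operatorname{Sym}^k\otimes\det^j$ and paramodular level $N$ is
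\begin{equation}\label{siegel}
S_{k,j}[K(N)]\cong\bigoplus_{\pi_\infty\cong\pi^H}m(\pi)\,\pi_f^{K(N)},
\end{equation}
and its $p$-new part is the sum of the terms with $\pi_p$ ramified (see \cite{RS,Sch18}).

\subsection{Paramodular vectors}
For an admissible representation $\pi$ of $G^*(\Q_q)$, put
\[
d(\pi)=\bigl(\dim\pi^{G^*(\Z_q)},\ \dim\pi^{K(q)}\bigr).
\]
If $q=p$ and $d(\pi)=(d_0,d_1)$, then $\tr\pi(\phi)=d_1-2d_0$. The following is contained in the tables of Roberts and Schmidt \cite[Appendix A, especially Table A.15]{RS}. The $L$-packets are those of \cite{GTak}.

\begin{Prop}\label{tables}\leavevmode
\begin{enumerate}
\item Let $\pi$ be parabolically induced from an irreducible essentially square-integrable representation $\delta$ of a proper Levi subgroup $L$. Then $d(\pi)=(0,0)$, with two exceptions:
\begin{itemize}
\item[\textup{(I)}] $L$ is the torus and $\delta$ is unramified, in which case $d(\pi)=(1,2)$;
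\item[\textup{(IIa)}] $L$ is the Siegel Levi subgroup $\GL_2\times\GL_1$ and $\delta$ is an unramified twist of the Steinberg representation, in which case $d(\pi)=(0,1)$.
\end{itemize}
\item Let $\pi$ be irreducible with $d(\pi)\ne(0,0)$. If $\pi$ is tempered, or if its $L$-packet has a generic member, then $\pi$ is a full induced representation of type \textup{I} or \textup{IIa}. It is then generic and is the only member of its $L$-packet.
\end{enumerate}
\end{Prop}

Among $L$-packets with a generic member, type I corresponds to the parameters that are sums of four unramified characters. Type IIa corresponds to sums of two unramified characters and an unramified twist of the Steinberg parameter of $\GL_2$.

\subsection{Arthur's classification}
Write $D_m$ for the discrete series representation of $\GL_2(\R)$ of weight $m$.

\begin{Def}
A \emph{pair} $\tau=(\tau_1,\tau_2)$ consists of two discrete automorphic representations of $\GL_2(\A)$ with the same central character, such that $\tau_{1,\infty}$ and $\tau_{2,\infty}$ have the infinitesimal characters of $D_r$ and $D_s$. Thus $\tau_1$ is cuspidal of weight $r$, and $\tau_2$ is either cuspidal of weight $s$ or, when $s=2$, a character $\chi\circ\det$. An irreducible representation of $G^*(\A)$ or $G^*(\A_f^p)$ \emph{belongs to} $\tau$ if almost all its Satake parameters are the images of those of $\tau$ under $\GL_2(\C)\times_{\C^\times}\GL_2(\C)\subset\GSp_4(\C)$.
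\end{Def}

Since $r\neq s$, a representation belongs to at most one pair, by the strong multiplicity one theorem of Jacquet and Shalika. The next theorem was announced in \cite{Art04} and proved in \cite{GT}; see \cite{Sch18,Sch20} for the explicit local packets.

\begin{Thm}\label{class}
The discrete automorphic representations of $G^*$ with the infinitesimal character of $V$ have multiplicity one. Each lies in a global packet, which is a restricted product of finite local packets. Two of them lie in the same packet if and only if they agree at almost all places. The packets are as follows.
\begin{itemize}
\item[\textup{(G)}] General type. The Satake parameters are those of a cuspidal representation of $\GL_4$. The local packets are $L$-packets with a generic member, the real one being $\{\pi^H,\pi^W\}$. All members occur in the discrete spectrum.
\item[\textup{(Y)}] Yoshida, or endoscopic, type. One packet belongs to each pair with $\tau_2$ cuspidal. The local packets are as in \textup{(G)}, with parameter the sum of those of $\tau_{1,v}$ and $\tau_{2,v}$. A member occurs if and only if it has an even number of non-generic components.
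\item[\textup{(P)}] Saito--Kurokawa type. One packet belongs to each pair with $\tau_2=\chi\circ\det$. The local packet is $\{\pi_v^+,\pi_v^-\}$ if $\tau_{1,v}$ is square-integrable and $\{\pi_v^+\}$ otherwise, and $\pi_\infty^-=\pi^H$. A member with $t$ minus signs occurs if and only if $(-1)^t=\varepsilon(\frac12,\tau_1\otimes\chi^{-1})$.
\item[\textup{(Q)}] Soudry type.
\item[\textup{(F)}] Characters.
\end{itemize}
Types \textup{(Q)} and \textup{(F)} occur only for $b=0$, and their real components are not tempered. Types \textup{(G)}, \textup{(Q)} and \textup{(F)} belong to no pair.
\end{Thm}

We need three further facts about the non-tempered packets. In type (P), at a prime $q$, we have $d(\pi_q^-)=(0,0)$ and
\begin{equation}\label{SKfinite}
d(\pi_q^+)=\begin{cases}
(1,1)&\text{if $\chi_q$ and $\tau_{1,q}$ are unramified,}\\
(0,1)&\text{if $\chi_q$ is unramified and $\tau_{1,q}$ is an unramified twist of Steinberg,}\\
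(0,0)&\text{otherwise,}
\end{cases}
\end{equation}
by \cite[Section 5.5 and Table A.15]{RS}. At the real place there is an exact sequence
\begin{equation}\label{SKreal}
0\longrightarrow\pi^W\longrightarrow J\longrightarrow\pi_\infty^+\longrightarrow0,
\end{equation}
where the standard module $J$ is induced from the Siegel parabolic (see \cite{Sch05,Muic}). Finally, no representation of type (Q) with trivial central character has paramodular vectors at every prime \cite[Section 5]{Sch20}. This last fact is used only for Theorem \ref{precise}(3).

By Proposition \ref{tables} and \eqref{SKfinite}, a local packet of type (G), (Y) or (P) has \emph{at most one} member with $d\neq(0,0)$. If that member is ramified, it has $d=(0,1)$.

\section{Algebraic modular forms}\label{sec:alg}

\subsection{Weights and levels}
Let $G$ be the similitude group of the standard Hermitian form on $D^2$. Then $G(\R)=\R_{>0}\times\USp(4)$, and all automorphic representations of $G$ are cuspidal. A splitting of $D$ away from $p$ identifies $G(\A_f^p)$ with $G^*(\A_f^p)$, compatibly with the similitude characters.

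Let $B=D\otimes\Q_p$, with maximal order $\mathcal{O}$ and uniformiser $\varpi$. Choose a basis of $B^2$ in which the form has matrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Let $K_1$ and $K_2=K_2(p)$ be the stabilisers in $G(\Q_p)$ of $\mathcal{O}\oplus\mathcal{O}$ and $\varpi\mathcal{O}\oplus\mathcal{O}$. Define $K_2(N)$ by replacing the factor $K(p)$ of $K(N)$ by $K_2$. The space of algebraic modular forms is
\begin{equation}\label{algebraic}
\mathcal{A}^G_{k,j}[K_2(N)]\cong\bigoplus_{\sigma_\infty\cong V}m(\sigma)\,\sigma_f^{K_2(N)}.
\end{equation}

\subsection{Spherical representations}
Up to conjugacy, $G(\Q_p)$ has one proper parabolic subgroup $P$. Its Levi factor $M=B^\times\times\Q_p^\times$ is an inner form of the Siegel Levi subgroup. The building of $G(\Q_p)$ is a tree, and $K_1,K_2$ are the parahoric subgroups of two adjacent special vertices. The Iwahori subgroup $I=K_1\cap K_2$ has index $p+1$ in $K_1$ and index $p^2+1$ in $K_2$ (see \cite{Tits}).

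\begin{Lem}\label{spherical}\leavevmode
\begin{enumerate}
\item For an irreducible representation $\delta$ of $M$, the space $(\Ind_P^G\delta)^{K_2}$ is a line if $\delta$ is an unramified character, and is zero otherwise.
\item A tempered irreducible representation $\sigma$ of $G(\Q_p)$ with $\sigma^{K_2}\neq0$ is a full induced representation $\Ind_P^G\delta$.
\end{enumerate}
\end{Lem}

\begin{proof}
Part (1) holds because $G(\Q_p)=PK_2$ and the image of $P\cap K_2$ in $M$ is $\mathcal{O}^\times\times\Z_p^\times$.

For (2), recall from \cite{Borel} that $\sigma$ embeds in some $\Ind_P^G\delta$ with $\delta$ unramified, and that every nonzero subquotient of $\Ind_P^G\delta$ has $I$-fixed vectors. Since $\dim(\Ind_P^G\delta)^I=2$, we only have to exclude $\dim\sigma^I=1$.

Suppose that a unit vector $v$ spans $\sigma^I$. Let $s_1\in K_1$ and $s_2\in K_2$ be the simple affine reflections, and let $T_1,T_2$ be the corresponding Iwahori--Hecke operators. Then $T_1$ acts on $v$ by $p$ or $-1$, and $T_2$ acts by $p^2$ because $v$ is fixed by $K_2$. The operator $(T_1T_2)^n$ is that of the double coset $I(s_1s_2)^nI$, which consists of $p^{3n}$ cosets of $I$. On this double coset we therefore have
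\[
|\langle\sigma(g)v,v\rangle|\ge p^{2n}/p^{3n}=p^{-n}.
\]
So this matrix coefficient is not in $L^3$ modulo the centre. But the matrix coefficients of a tempered representation are in $L^{2+\epsilon}$ modulo the centre for all $\epsilon>0$.
\end{proof}

\section{Transfer of the test functions}\label{sec:transfer}

In this section we compute the endoscopic transfers of $e$ and $\phi$, and of the pseudo-coefficients at the real place. Test functions are always taken together with a Haar measure.

\subsection{Endoscopic transfer}
The groups $G$ and $G^*$ have the same two elliptic endoscopic groups (see \cite{Art04}), namely $G^*$ and
\[
E=(\GL_2\times\GL_2)/\{(z,z^{-1})\},\qquad \widehat E=\GL_2(\C)\times_{\C^\times}\GL_2(\C).
\]
We take the $L$-embedding to be trivial on the Weil group. The irreducible representations of $E$ are the products $\tau_1\otimes\tau_2$ with equal central characters. Stable conjugacy in $E$ is conjugacy, so all characters of $E$ are stable.

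We write $f^*$ and $f^E$ for transfers of $f$. They exist, and on spherical Hecke algebras they are given by the map on Satake parameters \cite{Hales,Wald,She}. The transfer of a stable distribution $\Theta$ is $f\mapsto\Theta(f^*)$ or $f\mapsto\Theta(f^E)$.

The transfer factors for $G^*$ are taken to be $1$. The local factors for $E$ are normalised so that they have absolute value one (the discriminant term being included in the orbital integrals), they agree for $G$ and $G^*$ at the primes $q\ne p$, and their product is the canonical adelic factor.

An \emph{elliptic character} of a $p$-adic group is a linear combination of the elliptic tempered virtual characters of \cite{Art93}. Discrete series characters are elliptic, and on the proper Levi subgroups of $G^*$ they span the elliptic characters. Every irreducible representation that occurs in an elliptic character is tempered, and its character does not vanish identically on the regular elliptic set. In particular it is not fully induced from a proper parabolic subgroup.

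\begin{Thm}[{\cite[Section 3 and Theorems 6.1, 6.2]{Art96}; see also \cite[I.3, XI.4]{MW}}]\label{local}
Let $X$ be $G$ or $G^*$ and let $X'$ be $G^*$ or $E$, all over $\Q_p$.
\begin{enumerate}
\item Let $\Theta$ be a stable virtual character of a Levi subgroup $L'$ of $X'$. If $L'$ corresponds to a Levi subgroup $L$ of $X$, then the transfer of $\Ind\Theta$ is induced from the transfer of $\Theta$ to $L$, taken with the restricted transfer factor. Otherwise the transfer of $\Ind\Theta$ is zero.
\item The transfer to $X$ of a stable elliptic character of $X'$ is an elliptic character.
\item The stable orbital integrals of a function on $X'(\Q_p)$ are determined by its values under the distributions $\Ind\Theta$, where $\Theta$ runs over the stable elliptic characters of all Levi subgroups of $X'$, including $X'$.
\end{enumerate}
\end{Thm}

\subsection{The prime \texorpdfstring{$p$}{p}}
For a representation $\tau$ of $\GL_2(\Q_p)$ of finite length, put
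\[
u(\tau)=\dim\tau^{\GL_2(\Z_p)},\qquad n(\tau)=\dim\tau^{\Gamma_0(p)}-2u(\tau).
\]
On a full principal series we have $n=0$. On a square-integrable representation we have $u=0$, while $n=1$ for unramified twists of Steinberg and $n=0$ otherwise.

\begin{Prop}\label{matchp}\leavevmode
\begin{enumerate}
\item We may take $e^*=-\phi$.
\item There are constants $\alpha_1,\alpha_2,\beta_1,\beta_2$ of absolute value one such that
\begin{align*}
\tr(\tau_1\otimes\tau_2)(\phi^E)&=\alpha_1\,n(\tau_1)u(\tau_2)+\alpha_2\,u(\tau_1)n(\tau_2),\\
\tr(\tau_1\otimes\tau_2)(e^E)&=\beta_1\,n(\tau_1)u(\tau_2)+\beta_2\,u(\tau_1)n(\tau_2)
\end{align*}
for all irreducible representations $\tau_1\otimes\tau_2$ of $E(\Q_p)$ with unitary central character.
\end{enumerate}
\end{Prop}

\begin{proof}
By Proposition \ref{tables}(2) and Lemma \ref{spherical}(2), every elliptic character of $G^*(\Q_p)$ vanishes on $\phi$, and every elliptic character of $G(\Q_p)$ vanishes on $e$. By Theorem \ref{local}(2), stable elliptic characters then vanish on $e^*$, $e^E$ and $\phi^E$.

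(1) By Theorem \ref{local}(3), it remains to compare the traces of $e^*$ and $-\phi$ on $\Ind\delta$, for $\delta$ square-integrable on a proper Levi subgroup $L$ of $G^*$. Suppose first that $L$ is the torus or the Klingen Levi subgroup. The trace of $e^*$ is zero because $L$ corresponds to no Levi subgroup of $G$, and the trace of $\phi$ is zero by Proposition \ref{tables}(1).

Now let $L$ be the Siegel Levi subgroup. The character of $\delta$ transfers to minus the character of its Jacquet--Langlands transfer $\delta'$ to $M$. Moreover $\delta'$ is an unramified character exactly when $\delta$ is an unramified twist of Steinberg. By Lemma \ref{spherical}(1) and Proposition \ref{tables}(1), the traces of $e^*$ and $-\phi$ are both $-1$ in this case, and both $0$ otherwise.

(2) Both sides are additive in $\tau_1$ and $\tau_2$, so we may assume that each $\tau_i$ is square-integrable or a full principal series. If both are square-integrable, then $\tau_1\otimes\tau_2$ has elliptic character and all terms vanish. If both are principal series, then $\tau_1\otimes\tau_2$ transfers to zero on $G$ and to a multiple of a principal series on $G^*$, and again all terms vanish.

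Suppose that $\tau_1$ is square-integrable and $\tau_2$ is a principal series. Then $\tau_1\otimes\tau_2$ is induced from an essentially square-integrable representation $\delta$ of the Levi subgroup
\[
L'=(\GL_2\times\GL_1^2)/\GL_1\cong\GL_2\times\GL_1.
\]
The product $n(\tau_1)u(\tau_2)$ is $1$ if $\delta$ is an unramified twist of Steinberg, and is $0$ otherwise. Inside $\GSp_4(\C)$, the dual group of $L'$ is the whole dual group of the Siegel Levi subgroup. So $L'$ is the principal endoscopic group of the Siegel Levi subgroup and of $M$, and the restricted transfer factors are constants of absolute value one. Up to these constants and a sign, $\Ind\delta$ transfers to $\Ind\delta$ on $G^*$ and to $\Ind\delta'$ on $G$. The traces computed in (1) now give the formulas, with $\alpha_1,\beta_1$ independent of $\delta$. The remaining case is symmetric and gives $\alpha_2,\beta_2$.
\end{proof}

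\subsection{The real place}
A discrete series representation has a pseudo-coefficient \cite{CD}. This function has trace $1$ on the given representation. It has trace $0$ on every other tempered irreducible representation, on every properly induced representation, and on every irreducible representation with a different infinitesimal character.

Choose pseudo-coefficients $f_H,f_W$ of $\pi^H,\pi^W$ on $G^*(\R)$, $f_V$ of $V$ on $G(\R)$, and $h,h'$ of $D_r\otimes D_s$, $D_s\otimes D_r$ on $E(\R)$. By \eqref{SKreal},
\begin{equation}\label{SKtrace}
\tr\pi_\infty^+(f_H)=0,\qquad\tr\pi_\infty^+(f_W)=-1.
\end{equation}

\begin{Prop}[Shelstad]\label{matchinf}
The functions $f_H$ and $f_W$ have the same stable orbital integrals, and we may take
\[
f_V^*=-f_H,\qquad f_H^E=-f_W^E=xh+x'h',\qquad f_V^E=yh+y'h'.
\]
The constants $x,x',y,y'$ have absolute value one and do not depend on $(a,b)$.
\end{Prop}

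\begin{proof}
This restates the character identities of \cite{She}; see also \cite[Section 7]{Kot}. Stable orbital integrals are determined by stable tempered characters, and transfer preserves temperedness and infinitesimal characters. The stable character $\pi^H+\pi^W$ transfers to $-V$. The character $D_r\otimes D_s$ transfers to $x(\pi^H-\pi^W)$ on $G^*(\R)$ and to $yV$ on $G(\R)$, and likewise for $D_s\otimes D_r$.

The constants can be read off on the compact torus. Let $\Sigma_+$ and $\Sigma_-$ be the parts of the Weyl numerator of $V$ indexed by the Weyl group of $E$ and by its other coset, and let $\mathcal D$ be the Weyl denominator. The characters of $\pi^H,\pi^W,V$ are $-\Sigma_+/\mathcal D$, $-\Sigma_-/\mathcal D$ and $(\Sigma_++\Sigma_-)/\mathcal D$. With its discriminant term, the transfer factor is the quotient of the Weyl denominators of $G^*$ and $E$, times a constant of absolute value one. Hence $D_r\otimes D_s$ transfers to $(\Sigma_+-\Sigma_-)/\mathcal D$ on $G^*(\R)$ and to $(\Sigma_++\Sigma_-)/\mathcal D$ on $G(\R)$, up to constants of absolute value one that depend only on the transfer factors.
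\end{proof}

\section{The multiplicity identity}\label{sec:identity}

\subsection{Statement of the main result}
For an irreducible admissible representation $\rho$ of $G(\A_f^p)=G^*(\A_f^p)$, define
\begin{align*}
m_G(\rho)&=\sum_{\sigma^p\cong\rho,\ \sigma_\infty\cong V}m(\sigma)\dim\sigma_p^{K_2},\\
m_\bullet(\rho)&=\sum_{\pi^p\cong\rho}m(\pi)\,\tr\pi_\infty(f_\bullet)\,\tr\pi_p(\phi)\qquad(\bullet=H,W).
\end{align*}
Here $\sigma$ and $\pi$ run over the discrete automorphic representations of $G$ and $G^*$. The number $m_G(\rho)$ is a non-negative integer. The numbers $m_H(\rho)$ and $m_W(\rho)$ are known from Section \ref{sec:aut}, and they can be negative.

\begin{Prop}\label{identity}
If $\rho$ belongs to a pair $(\tau_1,\tau_2)$ with $\tau_{1,p}$ unramified, then $m_G(\rho)=m_W(\rho)$. In all other cases $m_G(\rho)=m_H(\rho)$.
\end{Prop}

The proposition is the combination of the following two lemmas.

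\begin{Lem}\label{compare}
There are constants $c_1,c_2$ of absolute value one, independent of $(a,b)$ and $\rho$, with the following property. If $\rho$ belongs to a pair $(\tau_1,\tau_2)$, then
\begin{equation}\label{withc}
2m_G(\rho)-m_H(\rho)-m_W(\rho)=c_i\bigl(m_H(\rho)-m_W(\rho)\bigr),
\end{equation}
where $i=1$ if $\tau_{1,p}$ is ramified and $i=2$ if it is unramified. If $\rho$ belongs to no pair, then $m_G(\rho)=m_H(\rho)=m_W(\rho)$.
\end{Lem}

\begin{Lem}\label{signs}
We have $c_1=1$ and $c_2=-1$.
\end{Lem}

\subsection{Proof of Lemma \ref{compare}}
Write $I^X_\disc$ for the discrete part of the trace formula of a group $X$. Since $E$ has no proper elliptic endoscopic group, Arthur's stabilisation takes the following form.

\begin{Thm}[{\cite{Art03}; see \cite[Section 3.2]{Art13}}]\label{stf}
There is a stable distribution $S_\disc$ on $G^*(\A)$ such that, for $X=G$ and for $X=G^*$, and for every test function $F$ on $X(\A)$,
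\[
I^X_\disc(F)=S_\disc(F^*)+\tfrac14I^E_\disc(F^E).
\]
\end{Thm}

As usual this is an identity for each value of the norm of the imaginary part of the infinitesimal character, and we only need the value $0$. For a test function $f$ on $G(\A_f^p)$, we apply it to
\[
F_G=f_V\otimes e\otimes f,\qquad F_H=f_H\otimes\phi\otimes f,\qquad F_W=f_W\otimes\phi\otimes f.
\]
For these functions and their transfers to $E$, the distribution $I_\disc$ is just the trace on the discrete spectrum. Indeed, its other terms involve representations induced from data that are fixed by a nontrivial relative Weyl element. Such representations have singular infinitesimal character, so our pseudo-coefficients have trace zero on their constituents. The three left hand sides are therefore
\[
I_\bullet(f)=\sum_\rho m_\bullet(\rho)\tr\rho(f)\qquad(\bullet=G,H,W).
\]

By Propositions \ref{matchp}(1) and \ref{matchinf} we may take $F_G^*=F_H^*=F_W^*=F_H$, because the signs at $p$ and $\infty$ cancel. So the three stable terms are equal.

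Now consider the terms for $E$. Exchanging the two factors of $E$ is an automorphism of the endoscopic datum, so it preserves the adelic transfer factor. Hence $F_\bullet^E$ has the same trace on $\tau_1\otimes\tau_2$ as on $\tau_2\otimes\tau_1$. By Proposition \ref{matchinf}, a discrete automorphic representation $\tau_1\otimes\tau_2$ contributes only if $(\tau_1,\tau_2)$ or $(\tau_2,\tau_1)$ is a pair. So $I^E_\disc(F_\bullet^E)$ is twice a sum over pairs $\tau$. Eliminating the stable term gives
\begin{align}
I_H(f)-I_W(f)&=x\sum_\tau\tr\tau_\infty(h)\,\tr\tau_p(\phi^E)\,\tr\tau^p(f^E),\label{first}\\
2I_G(f)-I_H(f)-I_W(f)&=y\sum_\tau\tr\tau_\infty(h)\,\tr\tau_p(e^E)\,\tr\tau^p(f^E).\label{second}
\end{align}

Fix $\rho$, and a finite set $S$ of primes different from $p$ outside which $\rho$ is unramified. Take $f=f_Sf^S$ with $f^S$ in the spherical Hecke algebra. For fixed $f_S$, each side of \eqref{first} and \eqref{second} is a finite linear combination of characters of this algebra. The character attached to $\tau$ is given by the images of its Satake parameters. By linear independence, both identities remain true, for all $f_S$, if we keep only the terms whose Satake parameters outside $S\cup\{p\}$ are those of $\rho$.

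If $\rho$ belongs to no pair, both right hand sides are now zero. If $\rho$ belongs to $\tau$, only the term of $\tau$ can remain. When $\tau_{1,p}$ is ramified we have $u(\tau_{1,p})=0$. When it is unramified it is an irreducible principal series, since $\tau_1$ is cuspidal, and so $n(\tau_{1,p})=0$. In either case Proposition \ref{matchp}(2) shows that the right hand side of \eqref{second} is that of \eqref{first} multiplied by
\[
c_i=\frac{y\beta_i}{x\alpha_i}.
\]
The lemma follows from linear independence of characters of $\prod_{q\in S}G(\Q_q)$. \qed

\subsection{Proof of Lemma \ref{signs}}
The $c_i$ do not depend on the weight, so we may take $a=b=0$. For a large prime $\ell\neq p$ there are newforms of weight $4$ for both $\Gamma_0(p\ell)$ and $\Gamma_0(\ell)$, by the classical dimension formulas. Let $\tau_1$ come from one of them, and consider the packet of type (P) that belongs to $(\tau_1,1)$. The only member of its local packet at $p$ on which $\phi$ has nonzero trace is $\pi_p^+$. Its local packet at $\ell$ has two members. By choosing between them, we obtain a representation $\rho$ for which either prescribed one of
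\[
\pi_\infty^+\otimes\pi_p^+\otimes\rho,\qquad\pi^H\otimes\pi_p^+\otimes\rho
\]
occurs in the discrete spectrum, while the other does not.

In level $p\ell$, make the first occur. Here $\tr\pi_p^+(\phi)=1$ by \eqref{SKfinite}, so \eqref{SKtrace} gives $m_H(\rho)=0$ and $m_W(\rho)=-1$. Then \eqref{withc} says that $c_1=1+2m_G(\rho)\ge1$.

In level $\ell$, make the second occur. Here $\tr\pi_p^+(\phi)=-1$, so $m_H(\rho)=-1$ and $m_W(\rho)=0$. Then \eqref{withc} says that $-c_2=1+2m_G(\rho)\ge1$.

Since $|c_1|=|c_2|=1$, the lemma follows. \qed

\section{Proofs of the main results}\label{sec:proofs}

\subsection{The Jacquet--Langlands correspondence}
Call a cuspidal automorphic representation $\pi$ of $G^*$ \emph{$p$-new} if $\pi_\infty\in\{\pi^H,\pi^W\}$ and $\pi_p$ is ramified and $K(p)$-spherical. If such a $\pi$ has type (Y), then $\pi_p$ has type IIa, so exactly one of $\tau_{1,p},\tau_{2,p}$ is ramified. As in \cite{vH}, we call it an \emph{irrelevant Yoshida lift} if $\pi_\infty=\pi^H$ and $\tau_{1,p}$ is unramified, or if $\pi_\infty=\pi^W$ and $\tau_{2,p}$ is unramified. An automorphic representation of $G$ is \emph{weakly endoscopic} if almost all its Satake parameters come from a cuspidal representation of $E$.

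The following statement contains Theorem \ref{main}.

\begin{Thm}[{\cite[Theorem 8.2.1]{vH}}]\label{precise}
Let $k\ge0$ and $j\ge3$.
\begin{enumerate}
\item Let $\pi$ be $p$-new and not an irrelevant Yoshida lift. Then $G$ has a unique automorphic representation $\sigma$ with $\sigma^p\cong\pi^p$, $\sigma_\infty\cong V$ and $\sigma_p^{K_2}\ne0$, and it satisfies $m(\sigma)=1$. If $k>0$ and $j>3$, every automorphic $\sigma$ with $\sigma_\infty\cong V$ and $\sigma_p^{K_2}\neq0$ arises in this way.
\item For every squarefree multiple $N$ of $p$ there is an injection
\[
S_{k,j}[K(N)]^{p\text{-}\mathrm{new}}\hookrightarrow\mathcal{A}^G_{k,j}[K_2(N)]
\]
that commutes with the Hecke operators away from $p$. If $k>0$ and $j>3$, its image is the sum of the terms of \eqref{algebraic} that are not weakly endoscopic.
\item The space $\mathcal{A}^G_{k,j}[K_2(p)]$ is the direct sum of
\begin{itemize}
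\item the image of $S_{k,j}[K(p)]^{\mathrm{new}}$,
\item an injective lift of $S_{k+2j-2}[\Gamma_0(1)]\otimes S_{k+2}[\Gamma_0(p)]^{\mathrm{new}}$,
\item an injective lift of $S_{2j-2}[\Gamma_0(1)]$, if $k=0$ and $j$ is odd,
\item the constant functions, if $k=0$ and $j=3$.
\end{itemize}
Moreover
\begin{align*}
\dim\mathcal{A}^G_{k,j}[K_2(p)]={}&\dim S_{k,j}[K(p)]-2\dim S_{k,j}[K(1)]\\
&+\dim S_{k+2j-2}[\Gamma_0(1)]\cdot\dim S_{k+2}[\Gamma_0(p)]^{\mathrm{new}}\\
&+\delta_{k,0}\dim S_{2j-2}[\Gamma_0(1)]+\delta_{k,0}\,\delta_{j,3}.
\end{align*}
\end{enumerate}
\end{Thm}

\begin{Rem}
We have made explicit two conditions that appear in the proof of \cite[Theorem 8.2.1]{vH} but not in its statement: $\pi_\infty$ is in the discrete series in (1), and $j$ is odd for the lift of $S_{2j-2}[\Gamma_0(1)]$ in (3). We have also corrected the misprints $S_{k,j}[\Gamma_0(\cdot)]$ and $\delta_{j,0}$ in the dimension formula.
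\end{Rem}

\begin{proof}[Proof of Theorem \ref{precise}(1)]
Since $\pi_\infty$ is tempered, $\pi$ has type (G), (Y) or (P). So $\tr\pi_p(\phi)=1$, and $\phi$ has trace zero on the other members of the local packet. We apply Proposition \ref{identity} to $\rho=\pi^p$.
\begin{itemize}
\item In type (G), the representation $\pi^H\otimes\pi_f$ occurs, so $m_G(\rho)=m_H(\rho)=1$.
\item In type (P), we have $\pi_\infty=\pi^H$, and $\tau_{1,p}$ is ramified by \eqref{SKfinite}. So $m_G(\rho)=m_H(\rho)=1$.
\item In type (Y) with $\tau_{1,p}$ ramified, our hypothesis gives $\pi_\infty=\pi^H$. So $m_G(\rho)=m_H(\rho)=1$.
\item In type (Y) with $\tau_{1,p}$ unramified, it gives $\pi_\infty=\pi^W$. So $m_G(\rho)=m_W(\rho)=1$.
\end{itemize}
The equality $m_G(\pi^p)=1$ says that $\sigma$ exists, is unique and has multiplicity one.

Conversely, let $k>0$ and $j>3$, that is, $a>b>0$. Then only types (G) and (Y) occur. Given $\sigma$, we have $m_G(\sigma^p)\neq0$. By Proposition \ref{identity} there is a discrete $\pi$ with $\pi^p\cong\sigma^p$ and $\tr\pi_p(\phi)\ne0$, where $\pi_\infty=\pi^W$ if $\pi$ belongs to a pair with $\tau_{1,p}$ unramified, and $\pi_\infty=\pi^H$ otherwise. By Proposition \ref{tables}, $\pi_p$ has type IIa. So $\pi$ is $p$-new, and it is not an irrelevant Yoshida lift.
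\end{proof}

\begin{proof}[Proof of Theorem \ref{precise}(2)]
Let $U^p$ be the common prime-to-$p$ part of $K(N)$ and $K_2(N)$. As modules for the Hecke algebra of $U^p$, we have by \eqref{siegel} and \eqref{algebraic}
\[
S_{k,j}[K(N)]^{p\text{-}\mathrm{new}}\cong\bigoplus_{\pi}(\pi^p)^{U^p},\qquad
\mathcal{A}^G_{k,j}[K_2(N)]\cong\bigoplus_\rho m_G(\rho)\,\rho^{U^p},
\]
where $\pi$ runs over the $p$-new representations with $\pi_\infty=\pi^H$ and $(\pi^p)^{U^p}\ne0$.

None of these $\pi$ has type (Y). Indeed, its finite components would all be generic by Proposition \ref{tables}(2), leaving exactly one non-generic component, contrary to Theorem \ref{class}. So $m_G(\pi^p)=1$ by part (1). Moreover $\pi^p$ determines the packet of $\pi$, and hence determines $\pi_p$. The first sum is therefore a part of the second.

If $k>0$ and $j>3$, the converse in (1) shows that every $\rho$ in the second sum comes from a $p$-new representation of type (G) or (Y). Those of type (Y) are weakly endoscopic and do not appear in the first sum. Those of type (G) are not weakly endoscopic, and they appear in the first sum because we may take $\pi_\infty=\pi^H$.
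\end{proof}

\begin{proof}[Proof of Theorem \ref{precise}(3)]
We list the everywhere unramified $\rho$ with $m_G(\rho)\ne0$. By Proposition \ref{identity}, each is of the form $\pi^p$ for a representation $\pi$ in Theorem \ref{class} with $\tr\pi_p(\phi)\neq0$. Its central character is everywhere unramified, hence trivial. It has paramodular vectors at every prime, so it does not have type (Q).

In type (G), $\pi_p$ has type IIa, so $\rho$ comes from $S_{k,j}[K(p)]^{\mathrm{new}}$.

In type (Y), $\pi_p$ has type IIa and all finite components are generic, so $m_H(\rho)=0$ and $m_W(\rho)=1$. We get one eigenform for each pair in which $\tau_1$ has level one and $\tau_2$ is new of level $p$, and no others.

In type (P), we have $k=0$, and \eqref{SKfinite} shows that $\chi=1$ and $\pi_q=\pi_q^+$ for all primes $q$. If $\tau_{1,p}$ is ramified, then $m_H(\rho)=m_G(\rho)\neq0$, so $\rho$ comes from $S_{k,j}[K(p)]^{\mathrm{new}}$ by \eqref{SKtrace}. Otherwise $\tau_1$ has level one, and \eqref{SKfinite} and \eqref{SKtrace} give
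\[
m_G(\rho)=m_W(\rho)=m\bigl(\textstyle\bigotimes_v\pi_v^+\bigr).
\]
Since $\varepsilon(\frac12,\tau_1)=(-1)^{j-1}$, this is $1$ for odd $j$ and $0$ for even $j$.

In type (F), we have $(k,j)=(0,3)$ and $\rho$ is trivial. The corresponding forms on $G$ are constant, because $G(\Q)$ is dense in $G(\Q_p)$. This proves the decomposition.

Finally, by \eqref{siegel}, the difference $\dim S_{k,j}[K(p)]-2\dim S_{k,j}[K(1)]$ is the sum of $\tr\pi_p(\phi)$ over the cuspidal $\pi$ with $\pi_\infty=\pi^H$ that are unramified away from $p$. Each $p$-new $\pi$ contributes $1$, each everywhere unramified $\pi$ of type (P) contributes $-1$, and the others contribute $0$. Representations of the second kind exist only for $k=0$ and even $j$, and then there are $\dim S_{2j-2}[\Gamma_0(1)]$ of them. Combining this with the decomposition gives the dimension formula.
\end{proof}

\end{document}
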